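# Near capacity, noisy feedback is worth no more than a stop signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable-length coding over a discrete memoryless channel with positive transition probabilities and capacity $C$, when the transmitter sees the outputs through a second memoryless channel. Suppose the cascade of the two channels has capacity below $C$, by however little. We show that for mean length $N$ and fixed error probability $\epsilon$ the optimal code size satisfies $\log M^*=NC/(1-\epsilon)-\log N+O(1)$, and that the reliability function is $C-R+O((C-R)^2)$. The first statement settles the open second-order problem for stop-feedback codes. Burnashev's exponent is attainable at a positive rate below capacity if and only if the cascade loses no capacity. For the white Gaussian channel with noisy or delayed feedback we also find the quadratic term of the reliability function. With delayed feedback we find that function exactly at high rates.

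## 1. Introduction

Burnashev and Tchamkerten [3] determined how well the first-passage time of a random walk can be tracked when its increments are seen with noise or delay. One of the original motivations for this problem is communication [10, Example 2]. In a variable-length code, the receiver stops when a log-likelihood random walk first reaches a level, and the transmitter follows that walk through the feedback link. The underlying question is how much of the gain from feedback survives when the link is imperfect. We answer it near capacity, for all codes.

### 1.1 Model

Alphabets are finite and logarithms are natural. The forward channel $W(y|x)$ has positive entries and capacity $C>0$. Put
$$C_1=\max_{x,x'}D\big(W(\cdot|x)\,\|\,W(\cdot|x')\big).$$
Convexity of divergence gives $C<C_1<\infty$.

Each output $Y_t$ passes through a memoryless feedback channel $V(z|y)$, and the transmitter sees the result $Z_t$. Let $C_V\le C$ be the capacity of the cascade $(WV)(z|x)=\sum_yW(y|x)V(z|y)$.

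The message $\theta$ is uniform on $\{1,\dots,M\}$, and the terminals share an independent random variable $\omega$. The transmitter sends $X_t=x_t(\theta,\omega,Z^{t-1})$. The receiver observes $\omega,Y_1,Y_2,\dots$, stops at a stopping time $\tau$, and outputs $\hat\theta$. Only $\mathbb E\tau$ is charged, so a noiseless stop signal is free. When $Z$ is constant, these are the *stop-feedback codes* of [11].

We use three optimal quantities.

- $N^*(M,\epsilon)$ is the infimum of $\mathbb E\tau$ subject to $\mathbb P(\hat\theta\ne\theta)\le\epsilon$.
- $M^*(N,\epsilon)$ is the largest $M$ attainable with $\mathbb E\tau\le N$ and error probability at most $\epsilon$.
- For $0<R<C$, the reliability function is $E(R)=\limsup_N-\frac1N\log\epsilon_N$. Here $\epsilon_N$ is the infimum of the error probability with $M=\lceil e^{NR}\rceil$ and $\mathbb E\tau\le N$.

Our lower bounds on $E(R)$ also hold for the $\liminf$. Our converses hold even if the receiver sees $Z$.

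### 1.2 Previous results

*Perfect feedback.* Burnashev [2] proved that $E(R)=C_1(1-R/C)$. Yavas and Tan [16] (achievability) and Yavas [15] (converse) proved that, for fixed $\epsilon$,
$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac C{C_1}\log N+o(\log N).$$

*Stop feedback.* Forney's decision-feedback scheme [7] gives $E(R)\ge C-R$. Polyanskiy, Poor and Verdú [11] proved
$$\log M^*(N,\epsilon)\ge \frac{NC}{1-\epsilon}-\log N+O(1).$$
The best known asymptotic converse is the one for perfect feedback. Closing the gap between the coefficients $1$ and $C/C_1$ is stated as an open problem in [15]. For the related problem of erasure decoding near capacity, Hayashi and Tan [9] proved a converse for the random-coding ensemble.

*Noisy feedback.* Achievability results are known for fixed-length codes [4], and for variable-length codes when the receiver may code over the feedback link [6]. I know of no earlier converse, in the model above, that separates noisy from perfect feedback near capacity.

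### 1.3 New results

**Theorem 1.** Suppose $C_V<C$. There is a constant $K=K(W,V)$ such that for all $M\ge2$ and $0<\epsilon<1$, with $L=\log M$,
$$-K\left(1+\frac{\log^2(1/\epsilon)}{L}\right)\ \le\ C\,N^*(M,\epsilon)-(1-\epsilon)\left(L+\log\Big(L+\frac1\epsilon\Big)\right)\ \le\ K .$$

The upper bound comes from the stop-feedback codes of [11]. The lower bound is new. Fixing $\epsilon$ and solving for $L$ gives the following.

**Corollary 2.** If $C_V<C$, and in particular for stop-feedback codes, then for every fixed $\epsilon\in(0,1)$,
$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\log N+O(1).$$

**Theorem 3 (dichotomy).**

1. If $C_V=C$, then $E(R)=C_1(1-R/C)$ for all $0<R<C$.
2. If $C_V<C$, then for all $0<R<C$ we have $E(R)<C_1(1-R/C)$ and
$$C-R\le E(R)\le C-R+K(C-R)^2 .$$

For example, take a binary symmetric channel with crossover probability $0.11$. With perfect feedback, the slope of $E$ at capacity is about $-4.7$. If the fed-back bits are flipped with any probability in $(0,\frac12]$, the slope is exactly $-1$.

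Our last theorem uses the observation model of [3]. The receiver sees $dY_t=X_t\,dt+dB_t$ with $|X_t|\le\sqrt{2C}$, a channel of capacity $C$. At time $t$ the transmitter knows $Z=Y+\nu B'$ on $[0,t-d]$. Here $B,B'$ are independent Wiener processes and $\nu\in[0,\infty]$, where $\nu=\infty$ means stop feedback only. The delay $d=d_N>0$ satisfies $d/N\to\beta\in[0,1]$. Put
$$\sigma^2=\frac{\nu^2}{1+\nu^2},\qquad h=\beta+(1-\beta)\sigma^2 .$$
Let $E(R)$ be the reliability function, and let $E^+(R)$ be the reliability function when the receiver also sees $Z$.

**Theorem 4.** Let $h>0$ and $0<C-R\le\frac34hC$. If $h=1$, allow any $0<R<C$. Then
$$C-R+\frac{(\sqrt C-\sqrt R)^2}{h}\ \le\ E(R)\ \le\ E^+(R)=2hC\left(1-\sqrt{1-\frac{C-R}{hC}}\right).$$
Moreover, $E=E^+$ if $\nu=0$ or $h=1$. In all cases, as $R\uparrow C$,
$$E(R)=C-R+\frac{(C-R)^2}{4hC}+O\big((C-R)^3\big).$$

For comparison, ideal feedback achieves $4(C-R)$ [12]. For $h=1$, the exponent $2\sqrt C(\sqrt C-\sqrt R)$ is the classical one for orthogonal signals [7, 13]. Our converse covers all signal sets.

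The parameter $h$ is the tracking constant of [3]. A first-passage time with drift $s$ and mean $N$ has variance $N/s^2$. By [3, Theorems 2 and 4], its optimal mean-square tracking error is asymptotically $\sigma^2N/s^2$ under noise and $d/s^2$ under delay. In both cases, $h$ is the fraction of the variance that cannot be tracked.

## 2. Preliminaries

In Sections 2–5, $K$ denotes constants that depend only on $(W,V)$ and may change from line to line. We discard feedback symbols that never occur.

We use two maximal inequalities. A nonnegative supermartingale started at $1$ ever exceeds $e^u$ with probability at most $e^{-u}$ (Ville). A nonnegative submartingale satisfies $\mathbb P(\max_{t\le n}S_t>x)\le\mathbb ES_n/x$ (Doob).

Let $Q$ and $Q_V$ be the capacity-achieving output laws of $W$ and $WV$. Both are positive. By [8, Theorem 4.5.1], for every $x$,
$$D(W(\cdot|x)\|Q)\le C,\qquad D((WV)(\cdot|x)\|Q_V)\le C_V. \tag{1}$$

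Write $x_{m,j}=x_j(m,\omega,Z^{j-1})$ and define
$$f_{m,j}=\frac{W(Y_j|x_{m,j})}{Q(Y_j)},\qquad F_m(t)=\prod_{j\le t}f_{m,j},\qquad F^-(t)=\sum_{m\ne\theta}F_m(t).$$
Call the law under which the pairs $(Y_j,Z_j)$ are i.i.d. with law $Q(y)V(z|y)$ the *reference law*. Then $F_m(t)$ is the likelihood ratio of $(Y^t,Z^t)$ under message $m$ against the reference law. The posterior of $\theta$ given $\mathcal F_t=\sigma(\omega,Y^t,Z^t)$ is therefore proportional to $F_m(t)$. Conditioning on $\mathcal F_\tau$ gives, for $\mathcal B\in\mathcal F_\tau$,
$$\mathbb P(\hat\theta\ne\theta,\ \mathcal B)=\mathbb E\left[\frac{F^-(\tau)}{F_\theta(\tau)};\ \hat\theta=\theta,\ \mathcal B\right]. \tag{2}$$
Changing measure to the reference law gives
$$\mathbb P(\hat\theta=\theta,\ F_\theta(\tau)\le x)\le x/M. \tag{3}$$

## 3. The wrong messages cannot be suppressed

With perfect feedback, a confirmation phase drives $F^-$ far below $M$. This is the source of Burnashev's gain. We show that when $C_V<C$, no code can do this until $F_\theta$ is much larger than $M$.

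Fix constants $C_V<C'<C''<C$, and put $n=\lfloor L/C''\rfloor$.

**Lemma 5.** There are constants $c_0>0$ and $K$ such that the following holds for every code, every $1\le\Delta\le c_0L$ and every $0\le u\le\Delta$. With probability at least $1-8e^{-u}$, every $t\le n$ with $F_\theta(t)\le Me^\Delta$ satisfies
$$F^-(t)\ \ge\ \tfrac14M\exp\big(-2u-K\Delta^2/L\big).$$

The idea is to hide a random fraction $\delta\asymp\Delta/L$ of the outputs while keeping all the feedback symbols. From the remaining data we build a positive unbiased estimator $H_m$ of each $F_m$. Hiding lowers $\log H_\theta$ by order $\delta L$, but it lowers $\log\sum_mH_m$ below $L$ only by order $\delta^2L$. The wrong messages must therefore carry the sum, and unbiasedness transfers this conclusion to $F^-$.

*Proof.* Condition on $\omega$ throughout.

**Step 1: the estimator.** Let $\bar Q(z)=\sum_yQ(y)V(z|y)$, and define
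$$g_{m,j}=\frac{(WV)(Z_j|x_{m,j})}{\bar Q(Z_j)},\qquad r_{m,j}=\frac{g_{m,j}}{f_{m,j}},\qquad \gamma_j=\frac{Q_V(Z_j)}{\bar Q(Z_j)}.$$
These quantities, and $f_{m,j}$, lie between positive constants.

Let $b_1,b_2,\dots$ be i.i.d. Bernoulli($\delta$) variables, independent of everything else. The value of $\delta$ is chosen in Step 4. It will satisfy $\delta\le\frac12$ and $\delta r_{m,j}\le\frac12$. Define
$$a_{m,j}=\frac{1-\delta r_{m,j}}{1-\delta},\qquad w_m(t)=\prod_{j\le t}a_{m,j}^{1-b_j},\qquad \Gamma(t)=\prod_{j\le t}\gamma_j^{b_j},$$
$$G_m(t)=\prod_{j\le t}g_{m,j}^{b_j}f_{m,j}^{1-b_j},\qquad H_m(t)=G_m(t)\,w_m(t).$$
Put $G=\sum_mG_m$ and $H=\sum_mH_m$. Since $\delta g+(1-\delta)fa=f$, averaging over the $b_j$ gives
$$\mathbb E[H_m(t)\mid\theta,Y^n,Z^n]=F_m(t),\qquad t\le n. \tag{4}$$

Let $\mathbb E_j$ denote expectation given $\theta$ and all variables up to time $j-1$. Then
$$\mathbb E_jr_{\theta,j}=\sum_{y,z}Q(y)V(z|y)\frac{(WV)(z|X_j)}{\bar Q(z)}=1,\qquad\text{and hence}\qquad \mathbb E_ja_{\theta,j}=1. \tag{5}$$

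**Step 2: the sum $H$ is large.** Let $\mathcal G_t$ be generated by the pairs $(b_j,Z_j)$, $j\le t$, and by those $Y_j$, $j\le t$, for which $b_j=0$.

The inputs depend on past outputs only through $Z$. Hence $G_m(t)$ and $w_m(t)$ are $\mathcal G_t$-measurable, and $G_m(t)$ is the likelihood ratio on $\mathcal G_t$ of message $m$ against the reference law. In particular,
$$\mathbb P(\theta=m\mid\mathcal G_t)=G_m(t)/G(t).$$

The process $M/G$ is the likelihood ratio of the reference law against the true law. So is $M\Gamma/G$, for the modified reference law in which $Z_j\sim Q_V$ whenever $b_j=1$. Both are therefore mean-one martingales. By Ville's inequality, each of the following holds with probability at least $1-e^{-u}$:
$$G(t)\ge Me^{-u}\quad\text{for all }t, \tag{6}$$
$$G(t)\ge M\Gamma(t)e^{-u}\quad\text{for all }t. \tag{7}$$

Next, use the identity
$$\frac1a=1+\delta(r-1)+\frac{\delta^2r(r-1)}{1-\delta r}.$$
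Together with (5) and Jensen's inequality, it gives $1\le\mathbb E_j[1/a_{\theta,j}]\le1+K\delta^2$. Thus $S_t=\mathbb E[1/w_\theta(t)\mid\mathcal G_t]$ is a submartingale with $\mathbb ES_n\le e^{K\delta^2n}$. By Jensen's inequality again,
$$H(t)/G(t)=\mathbb E[w_\theta(t)\mid\mathcal G_t]\ge1/S_t.$$
Doob's inequality shows that, with probability at least $1-e^{-u}$,
$$H(t)\ge G(t)\,e^{-u-K\delta^2n}\quad\text{for all }t\le n. \tag{8}$$

**Step 3: the term $H_\theta$ is small.** Write
$$\log H_\theta(t)-\log\Gamma(t)-(1-\delta)\log F_\theta(t)=\sum_{j\le t}\chi_j,$$
where
$$\chi_j=b_j\log\frac{g_{\theta,j}}{\gamma_j}+(1-b_j)\log(f_{\theta,j}a_{\theta,j})-(1-\delta)\log f_{\theta,j}.$$
By (1), (5) and Jensen's inequality,
$$\mathbb E_j\chi_j=\delta\,D((WV)(\cdot|X_j)\|Q_V)+(1-\delta)\,\mathbb E_j\log a_{\theta,j}\le\delta C_V.$$
We always have $|\chi_j|\le K$, and $|\chi_j|\le K\delta$ when $b_j=0$. Hence $\mathbb E_j\chi_j^2\le K\delta$. For a small constant $s>0$, independent of $\delta$, it follows that
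$$\mathbb E_je^{s\chi_j}\le1+s\delta C_V+Ks^2\delta\le e^{s\delta C'}.$$
By Ville's inequality, with probability at least $1-e^{-u}$,
$$\log H_\theta(t)\le\log\Gamma(t)+(1-\delta)\log F_\theta(t)+\delta C't+u/s\quad\text{for all }t. \tag{9}$$

**Step 4: conclusion.** Let $\mathcal E$ be the event that (6)–(9) all hold, so that $\mathbb P(\mathcal E^c)\le4e^{-u}$. Suppose $\mathcal E$ occurs, $t\le n$, and $F_\theta(t)\le Me^\Delta$. By (7), (8), (9) and $u\le\Delta$,
$$\log\frac{H_\theta(t)}{H(t)}\le\Big(3+\frac1s\Big)\Delta-\delta L\Big(1-\frac{C'}{C''}-K\delta\Big).$$
Put $\kappa=\frac12(1-C'/C'')$ and choose
$$\delta=\frac{(4+1/s)\Delta}{\kappa L}.$$
If $c_0$ is small enough, then $K\delta\le\kappa$ and the requirements of Step 1 hold. Then $H_\theta(t)/H(t)\le e^{-\Delta}<\frac12$. By (6) and (8),
$$\sum_{m\ne\theta}H_m(t)\ge\tfrac12Me^{-2u-K\delta^2n}. \tag{10}$$

By Markov's inequality, $\mathbb P(\mathcal E\mid\theta,Y^n,Z^n)\ge\frac12$ outside an event of probability at most $8e^{-u}$. The condition $F_\theta(t)\le Me^\Delta$ does not involve the $b_j$, and all $H_m$ are positive. So (4) and (10) give the lemma, since $\delta^2n\le K\Delta^2/L$. ∎

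## 4. Proof of Theorem 1

Put $\Delta=\log(L+1/\epsilon)$.

### Upper bound

This is the construction of [11]. Use $\omega$ to draw infinite i.i.d. codewords from a capacity-achieving input law. Stop when some $F_m$ reaches $Me^\Delta$, and output such an $m$.

Wald's identity gives $C\,\mathbb E\tau\le L+\Delta+K$. For $m\ne\theta$, the process $F_m$ is a mean-one martingale when the codebook is revealed symbol by symbol. So the error probability is at most $e^{-\Delta}<\epsilon$.

Use this code with probability $(1-\epsilon)/(1-e^{-\Delta})$, and otherwise stop at time $0$. The error probability is at most $\epsilon$. The upper bound follows because $(L+\Delta+K)/(e^\Delta-1)$ is bounded.

### Lower bound

Since $\Delta\le\log(1+L)+\log(1/\epsilon)$, it suffices to show that every code with error probability at most $\epsilon$ satisfies
$$C\,\mathbb E\tau\ge(1-\epsilon)(L+\Delta)-K(1+\Delta^2/L). \tag{11}$$
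Decrease $c_0$ so that $c_0\le0.1$ and $C/C''>1+2c_0$. For large $K$, (11) is trivial if $\Delta>c_0L$ or if $L$ is bounded. So assume that $L$ is large and $\log L\le\Delta\le c_0L$.

Define
$$\Xi=\max\big\{\log^+(M/F^-(t)):\ t\le n,\ F_\theta(t)\le Me^\Delta\big\}.$$
We always have $\Xi\le KL$. Integrating the tail bound of Lemma 5 over $0\le u\le\Delta$, and using $Le^{-\Delta}\le1$, gives
$$\mathbb E\,\Xi\le K(1+\Delta^2/L). \tag{12}$$

Let
$$A_t=\log F_\theta(t)+\sum_{j\le t}\big(C-D(W(\cdot|X_j)\|Q)\big).$$
By (1), $A_t\ge\log F_\theta(t)$. Also, $A_t-Ct$ is a martingale with bounded increments in the filtration $\mathcal F_t\vee\sigma(\theta)$. Put
$$\tau^\circ=\tau\wedge n\wedge\inf\{t:A_t\ge L+\Delta\},\qquad \mathsf D=(L+\Delta-A_{\tau^\circ})^+ .$$
Then $\mathsf D\le KL$, and optional stopping gives
$$C\,\mathbb E\tau\ge\mathbb EA_{\tau^\circ}\ge L+\Delta-\mathbb E\mathsf D. \tag{13}$$

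It remains to bound $\mathbb E\mathsf D$. Let $\Omega_0=\{\max_{t\le n}|A_t-Ct|\le c_0L\}$. Doob's inequality applied to $(A_t-Ct)^2$ gives $\mathbb P(\Omega_0^c)\le K/L$. So $\Omega_0^c$ contributes at most $K$ to $\mathbb E\mathsf D$.

On $\Omega_0$ we have $A_n\ge L+\Delta$. Hence on $\Omega_0\cap\{\mathsf D>0\}$ we have $\tau^\circ=\tau<n$ and $F_\theta(\tau)\le Me^\Delta$. Call the decision *early* if $C\tau\le L/2$, and *late* otherwise. Let $p_0$ and $p_1$ be the probabilities of an early error and a late error, so that $p_0+p_1\le\epsilon$. We split $\Omega_0\cap\{\mathsf D>0\}$ into four parts.

1. *Early and correct.* Here $\log F_\theta(\tau)\le A_\tau\le0.6L$. By (3), this has probability at most $M^{-0.4}$. The contribution is at most $K$.

2. *Early and wrong.* Here $\mathsf D\le L+\Delta+\sup_t\log(1/F_\theta(t))$. The process $1/F_\theta$ is a mean-one martingale, so the supremum has mean at most $1$. The contribution is at most $(L+\Delta)p_0+1$.

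3. *Late and wrong.* Here $A_\tau\ge0.4L$. The contribution is at most $(L+\Delta-0.4L)p_1$.

4. *Late and correct.* Using $\log x\le x/e$,
$$\mathsf D\le\log\frac M{F^-(\tau)}+\log\frac{e^\Delta F^-(\tau)}{F_\theta(\tau)}\le\Xi+e^{\Delta-1}\frac{F^-(\tau)}{F_\theta(\tau)}.$$
By (2), the contribution is at most
$$\mathbb E\,\Xi+e^{-1}(L+1/\epsilon)p_1\le\mathbb E\,\Xi+0.4Lp_1+1.$$

Adding the four parts gives $\mathbb E\mathsf D\le\epsilon(L+\Delta)+\mathbb E\,\Xi+K$. With (12) and (13), this proves (11). ∎

## 5. Proof of Theorem 3

### The case $C_V=C$

The upper bound is Burnashev's, because a transmitter with perfect feedback can simulate $V$. (See [15] for a version that includes common randomness.)

For achievability, let the input law $P$ achieve $C_V$. Then $I(X;Z)=I(X;Y)=C$, so $I(X;Y|Z)=0$. Hence $P_{X|Y=y}=P_{X|Z=z}$ whenever $V(z|y)>0$. For a block code with symbols in the support of $P$, the transmitter can therefore compute the receiver's maximum-likelihood decision from $Z$.

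Fix a small $\eta>0$ and use one round of the Yamamoto–Itoh scheme [14], followed by a fallback.

1. Send such a block code, of length about $N(R/C+\eta)$ and error probability $o(1)$.
2. For $k\sim N(1-R/C-2\eta)$ steps, repeat one of two symbols attaining $C_1$, according to whether the decision was right. By Stein's lemma, the receiver has a test that rejects a right decision with probability $o(1)$ and accepts a wrong one with probability at most $e^{-kC_1+o(N)}$. It stops if it accepts.
3. Afterwards the transmitter always sends a stop-feedback code from Section 4, with error probability at most $e^{-C_1N}$ and mean length $O(N)$ for each message. The receiver uses this code if it rejected.

The mean length is at most $N$ for large $N$, and the exponent is at least $C_1(1-R/C-2\eta)$. Let $\eta\to0$.

### The case $C_V<C$

The upper bound in Theorem 1 gives $E(R)\ge C-R$.

If $0<\lambda<E(R)$, the lower bound in Theorem 1 with $\epsilon=e^{-N\lambda}$ gives
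$$C\ge R+\lambda-K\lambda^2/R.$$
When $C-R$ is small, $\lambda=C-R+9K(C-R)^2/C$ violates this inequality, so $E(R)\le\lambda$. At the remaining rates, the quadratic bound follows from $E(R)\le C_1$ by enlarging the constant.

For the strict inequality, we insert Theorem 1 into the two-phase argument of [1, 2]. Let
$$\Lambda_m(t)=\log\frac{F_m(t)}{\sum_{m'\ne m}F_{m'}(t)}.$$
The increments of $\Lambda_\theta$ are bounded. By convexity of divergence, their conditional means are at most $C_1$.

Fix $0<\alpha<C-R$ and $\alpha<\lambda<E(R)$. For arbitrarily large $N$, there is a code of rate $R$ with $\mathbb E\tau\le N$ and error probability $p\le e^{-N\lambda}$. Let
$$\tau'=\tau\wedge\inf\{t:\max_m\Lambda_m(t)\ge\alpha N\}.$$
The maximum a posteriori decision at $\tau'$ has error probability at most $2e^{-\alpha N}$. Theorem 1 therefore gives
$$C\,\mathbb E\tau'\ge N\big(R+\alpha-K\alpha^2/R-o(1)\big).$$

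On the event of correct decoding, apply (2) and Jensen's inequality. On its complement, use $\Lambda_\theta(\tau)\ge\log(F_\theta(\tau)/\sum_mF_m(\tau))$ and Fano's inequality. This gives
$$\mathbb E\Lambda_\theta(\tau)\ge(1-p)\log\frac{1-p}p-\log2-pL\ge N\lambda-o(N).$$
Optional stopping gives
$$\mathbb E\Lambda_\theta(\tau)\le\alpha N+K+C_1(N-\mathbb E\tau').$$
Combining the last three displays and letting $\lambda\uparrow E(R)$,
$$E(R)\le C_1\Big(1-\frac RC\Big)-\alpha\Big(\frac{C_1}C-1\Big)+\frac{K\alpha^2}R .$$
Since $C_1>C$, a small $\alpha$ gives the strict inequality. ∎

### A consequence for erasure decoding

Lemma 5 also extends the moderate-deviations ensemble converse of [9] to all codes.

**Corollary 6.** Let $W$ be a modulo-additive channel whose noise law $P$ has full support and varentropy $v=\operatorname{Var}_P(\log P)>0$. Fix $a>b>0$ and $0<q<\frac12$. Consider any block codes of length $t\to\infty$ with an erasure option, with $\log M=tC-at^{1-q}+O(1)$ and undetected-error probability $P_{\rm u}\le\exp(-bt^{1-q})$. Then the probability $P_{\rm tot}$ of error or erasure satisfies
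$$P_{\rm tot}\ge\exp\Big(-(1+o(1))\frac{(a-b)^2}{2v}\,t^{1-2q}\Big).$$

This matches the achievability result of [9].

*Proof.* For large $t$ we have $t\le n$. Lemma 5 and (2), with $\mathcal B$ the event of no erasure, give
$$\mathbb P(\log F_\theta(t)\le L+\Delta)\le P_{\rm tot}+8e^{-u}+4P_{\rm u}\,e^{\Delta+2u+K\Delta^2/L}.$$
Take $u=\eta t^{1-q}$ and $\Delta=(b-4\eta)t^{1-q}$ with $\eta$ small. The last two terms are then $O(e^{-\eta t^{1-q}})$.

For every code, $\log F_\theta(t)$ is a sum of $t$ bounded i.i.d. variables with mean $C$ and variance $v$. By the moderate deviations theorem [5, Theorem 3.7.1], the left side equals
$$\exp\Big(-(1+o(1))\frac{(a-b+4\eta)^2}{2v}\,t^{1-2q}\Big).$$
Let $\eta\to0$. ∎

## 6. Proof of Theorem 4

Put $\rho=\sqrt{1-\sigma^2}$, $U=\rho Z$ and $J=(Y-\rho U)/\sigma$. Then
$$dU=\rho X\,dt+d\xi,\qquad dJ=\sigma X\,dt+d\zeta,\qquad Y=\rho U+\sigma J,$$
where $\xi,\zeta$ are independent Wiener processes. If $\rho=0$ or $\sigma=0$, take the corresponding process to be pure noise. The transmitter sees $U$ with delay $d$, and a receiver who knows $Z$ sees $(U,J)$. Since $d>0$, every measurable encoder defines these processes uniquely.

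### 6.1 Converse

Fix a small $\eta>0$ and put
$$T=(1+\eta)N,\qquad A_0=\rho^2C(T-d),\qquad A=CT-A_0.$$
Markov's inequality gives $\mathbb P(\tau\le T)\ge\eta/(1+\eta)$. Since $(1-h)C<R<C$, for large $N$ there is $\lambda\in(0,1)$ with
$$A_0+\lambda^2A=L-\eta N.$$

Condition on $\mathcal U=\sigma(\omega,U_{[0,T-d]})$, and let $\pi_m=\mathbb P(\theta=m\mid\mathcal U)$. Each message now has a known waveform on $[0,T]$. The remaining observations are $J$ on $[0,T]$ and the increments of $U$ on $[T-d,T]$. They consist of a signal $y_\theta$ plus white noise independent of $(\theta,\mathcal U)$, where $\|y_m\|^2\le2A$ for all $m$. After projecting onto the span of the $y_m$, the observation is $y_\theta+\mathsf G$, with $\mathsf G$ a standard Gaussian vector.

Consider the weaker observation $O=\lambda y_\theta+\mathsf G$, and define
$$\phi(m)=\log\pi_m+\langle y_m,O\rangle-\tfrac\lambda2\|y_m\|^2 .$$
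Let $p_m$ be the true posterior at time $T$. Expanding the squares gives
$$\log\frac{p_m}{p_\theta}=\phi(m)-\phi(\theta)-\frac{1-\lambda}2\|y_m-y_\theta\|^2. \tag{14}$$

Call $m$ *isolated* if every $m'\ne m$ with $\phi(m')\ge\phi(m)$ has $\langle y_m,y_{m'}\rangle<-2\eta A$. Any two isolated messages have inner product below $-2\eta A$. The squared norm of the sum of their signals is nonnegative, so there are at most $1+1/\eta$ isolated messages (Plotkin's argument). They form a list determined by $(\mathcal U,O)$.

Let $\ell_m$ be the log-likelihood ratio of $(U_{[0,T-d]},O)$ under message $m$ against pure noise. Then $\ell_\theta$ is at most $A_0+\lambda^2A=L-\eta N$, plus a centered term of variance at most $2CT$. Changing measure as in (3) and using Chebyshev's inequality,
$$\mathbb P(\theta\text{ is isolated})\le\mathbb P(\ell_\theta>L-\eta N/2)+(1+1/\eta)e^{-\eta N/2}=o(1).$$

If $\theta$ is not isolated, (14) gives some $m\ne\theta$ with $p_m/p_\theta\ge e^{-2(1-\lambda)(1+\eta)A}$. Let $p$ be the error probability. As in (2),
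$$p\ge\mathbb E\Big[\sum_{m\ne\theta}\frac{p_m}{p_\theta};\ \hat\theta=\theta,\ \tau\le T\Big]\ge\Big(\frac\eta{1+\eta}-p-o(1)\Big)e^{-2(1-\lambda)(1+\eta)A}.$$
Let $N\to\infty$ and then $\eta\to0$. Then $A/N\to hC$ and $\lambda^2\to1-(C-R)/(hC)$. This is the claimed upper bound on $E^+$.

### 6.2 Achievability

We construct a block scheme of length $T$ whose erasure probability tends to $0$. The transmitter repeats the scheme independently, and the receiver stops at the first block that is not erased. Take $T=\lfloor(1-\eta)N\rfloor$ and let $\eta\to0$ at the end.

Shortening the block increases the rate and does not decrease $h$. So we may assume that $L\sim RT$, that $d\sim\beta T$ is an integer in $[1,T]$, and that $C-R<\frac34hC$. The case $h=1$ at lower rates is treated at the end.

**Signals and statistics.** Let $x_0,\dots,x_M$ be 1-periodic waveforms with values $\pm\sqrt{2C}$ that are orthogonal on $[0,1]$. The waveform $x_0$ serves as an alarm. For integers $d\le t\le T$, put
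$$v(t)=\rho^2C(t-d),\qquad k(t)=Ct-v(t),$$
$$I_m(t)=\int_0^tx_m\,dY,\qquad I'_m(t)=\int_0^{t-d}\rho x_m\,dU,\qquad I''_m(t)=I_m(t)-I'_m(t).$$
Thus $I'_m$ is the part of the correlation that the transmitter can see. We have $0<k(t)\le A:=k(T)\sim hCT$.

The noise parts of $I'_m(t)$ and $I''_m(t)$ are independent centered Gaussians with variances $2v(t)$ and $2k(t)$. Their signal parts are $2v(t)$ and $2k(t)$ if $x_m$ is sent on $[0,t]$, and zero if $x_m$ is never sent.

**The scheme.** Let $u=T^{2/3}$. The transmitter sends $x_\theta$ until the first integer $t\ge d$ with $I'_\theta(t)<2v(t)-u$, and sends $x_0$ from then on. The receiver accepts $m\in\{1,\dots,M\}$ if all of the following hold.

- (i) $I_m(T)\ge2CT-u$.
- (ii) $\int_t^Tx_0\,dY\le u$ for all integers $0\le t\le T$.
- (iii) $I_{m'}(t)^2/(4Ct)\le L+u$ for all messages $m'\ne m$ and all integers $d\le t\le T$.

A receiver who knows $Z$ replaces the inequality in (iii) by
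$$\frac{I'_{m'}(t)^2}{4v(t)}+\frac{I''_{m'}(t)^2}{4k(t)}\le L+u,$$
omitting the first term when $v(t)=0$. The receiver outputs any accepted message, and erases if there is none.

Half of a chi-squared variable with at most two degrees of freedom exceeds $x$ with probability at most $e^{-x}$. A union bound therefore shows that, with probability $1-o(1)$, no alarm is sent and $\theta$ is accepted.

**Error probability.** There is always an integer $t\in[d,T]$ such that $x_\theta$ was sent on $[0,t]$, the inequality $I'_\theta(t)\ge2v(t)-u$ holds, and $x_0$ was sent on $(t+1,T]$. The last interval may be empty.

Fix such a $t$ and a message $m\ne\theta$. Acceptance of $m$ requires three events. They concern the noise along $x_m$, $x_0$ and $x_\theta$ respectively, so they are independent.

First, (i) must hold for $m$. This has probability at most $e^{-CT+o(T)}$.

Second, (ii) must hold despite the alarm. This has probability at most $e^{-C(T-t)+o(T)}$.

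Third, (iii) must hold for $m'=\theta$ although $I'_\theta(t)\ge2v(t)-u$. Put $L'=L+2u$ and $D=Ct-L'$. We bound the probability of this event by $e^{-\psi(D)}$, where $\psi(D)=0$ for $D\le0$. For $D>0$ there are two cases.

*Receiver who knows $Z$.* The two inequalities force $I''_\theta(t)^2\le4k(t)(k(t)-D)$. This is impossible if $D>k(t)$. Otherwise it has probability at most $\exp(-(\sqrt{k(t)}-\sqrt{k(t)-D})^2)$. Since $k(t)\le A$, we may take
$$\psi(D)=\big(\sqrt A-\sqrt{A-D}\big)^2 .$$

*Ordinary receiver.* The two inequalities force
$$I''_\theta(t)-2k(t)\le2\sqrt{Ct(L+u)}-2Ct+u\le-2\big(Ct-\sqrt{CtL'}\big).$$
So we may take
$$\psi(D)=\frac{\big(L'+D-\sqrt{L'(L'+D)}\big)^2}A .$$

Let $D_T=CT-L'$, which is at most $\frac34A$ for large $T$. In both cases $\psi'\le1$ on $[0,D_T]$. In the first case, $\psi'(D)=\sqrt{A/(A-D)}-1\le1$. In the second case,
$$\psi'(D)=\frac DA\cdot\frac{2-q}{1+q}\le1,\qquad\text{where } q=\sqrt{\frac{L'}{L'+D}}\ge\frac12 .$$
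Therefore, for every $t$,
$$C(T-t)+\psi(D)=D_T-D+\psi(D)\ge\psi(D_T).$$
A union bound over $m$ and $t$ shows that the undetected-error probability is at most
$$\exp\big(-(CT-L)-\psi(D_T)+o(T)\big).$$
The two choices of $\psi$ give the exponents
$$C-R+\big(\sqrt{hC}-\sqrt{hC-(C-R)}\big)^2\qquad\text{and}\qquad C-R+\frac{(\sqrt C-\sqrt R)^2}h .$$
The first equals the upper bound of Section 6.1.

If $h=1$, ignore the feedback by taking $d=T$. Only $t=T$ then occurs, so no restriction on the rate is needed, and the two exponents coincide. If $\nu=0$, then $Z=Y$, so $E=E^+$. Finally, both exponents have the expansion stated in the theorem. ∎

## 7. Scope

Positivity of $W$ cannot simply be dropped: for the binary erasure channel there is no $\log N$ term [11]. The converses concern passive feedback, and do not cover a receiver that codes over the feedback link.

Two questions remain open. One is the exact value of $E(R)$ for discrete channels with $C_V<C$. The other is the third-order gap in Theorem 4 for a receiver who does not know $Z$.

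## References

1. P. Berlin, B. Nakiboğlu, B. Rimoldi and E. Telatar, A simple converse of Burnashev's reliability function, *IEEE Trans. Inf. Theory* 55 (2009).
2. M. V. Burnashev, Data transmission over a discrete channel with feedback. Random transmission time, *Probl. Inf. Transm.* 12 (1976).
3. M. V. Burnashev and A. Tchamkerten, Estimating a random walk first-passage time from noisy or delayed observations, *IEEE Trans. Inf. Theory* 58 (2012).
4. M. V. Burnashev and H. Yamamoto, On the reliability function for a BSC with noisy feedback, *Probl. Inf. Transm.* 46 (2010).
5. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
6. S. C. Draper and A. Sahai, Variable-length channel coding with noisy feedback, *Eur. Trans. Telecommun.* 19 (2008).
7. G. D. Forney, Exponential error bounds for erasure, list, and decision feedback schemes, *IEEE Trans. Inf. Theory* 14 (1968).
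8. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
9. M. Hayashi and V. Y. F. Tan, Asymmetric evaluations of erasure and undetected error probabilities, *IEEE Trans. Inf. Theory* 61 (2015); arXiv:1407.0142.
10. U. Niesen and A. Tchamkerten, Tracking stopping times through noisy observations, *IEEE Trans. Inf. Theory* 55 (2009).
11. Y. Polyanskiy, H. V. Poor and S. Verdú, Feedback in the non-asymptotic regime, *IEEE Trans. Inf. Theory* 57 (2011).
12. J. P. M. Schalkwijk and M. E. Barron, Sequential signaling under a peak power constraint, *IEEE Trans. Inf. Theory* 17 (1971).
13. A. J. Viterbi, Error bounds for the white Gaussian and other very noisy memoryless channels with generalized decision regions, *IEEE Trans. Inf. Theory* 15 (1969).
14. H. Yamamoto and K. Itoh, Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback, *IEEE Trans. Inf. Theory* 25 (1979).
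15. R. C. Yavas, A tight second-order converse bound for variable-length feedback codes, arXiv:2609.11368 (2026).
16. R. C. Yavas and V. Y. F. Tan, Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities, *IEEE Trans. Inf. Theory* (2025); arXiv:2401.16726.
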